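\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
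\DeclareMathOperator{\Pic}{Pic}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Universal reductive groups in low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $0$.
O'Sullivan showed that principal bundles over $X$ under reductive groups are classified by homomorphisms from a single proreductive group, which he computed for curves of genus $0$ and $1$.
We determine this group for all curves, for all surfaces, and for all simply connected threefolds and fourfolds with trivial Brauer group.
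For a curve it depends only on the genus, and for a simply connected surface only on the second Betti number and the Picard number.
It is the same for $\bP^2$, $\bP^3$ and $\bP^4$.
\end{abstract}

\maketitle

\section{Introduction}

In 1957 Grothendieck \cite{Gro57} classified principal bundles over the projective line, and Atiyah \cite{Ati57} classified vector bundles over an elliptic curve.
O'Sullivan \cite{OS15} placed both results in a common setting.
Let $k$ be an algebraically closed field of characteristic $0$ and $X$ be a smooth connected projective $k$-variety.
As in \cite{OS15}, reductive groups need be neither connected nor of finite type.
Then by \cite[Theorem~1.1]{OS15} there is a reductive group $G_X$, the \emph{universal reductive group} of $X$, with a bijection
\begin{equation}\label{e:univ}
\Hom_k(G_X,H)/H(k) \xrightarrow{\sim} H^1(X,H)
\end{equation}
natural in the reductive group $H$.
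For the projective line $G_X$ is $\bG_m$, and for an elliptic curve it is the product of $SL_2$ and a Heisenberg group.
For other varieties only the quotient of $G_X$ by the derived group of its identity component is described in \cite{OS15}, where it is suggested that $G_X$ itself cannot in general be made explicit.
In this paper we determine $G_X$ whenever $X$ has dimension at most $2$, and for a large class of varieties of dimension $3$ and $4$.

Write $\kappa$ for the cardinality of $k$, $\Gamma$ for the \'etale fundamental group of $X$, and $D(M)$ for the diagonalisable group with character group $M$.
Call an extension of $\Gamma$ \emph{elementary} if its kernel is a non-trivial simply connected semisimple group of finite type whose simple factors are permuted transitively by $\Gamma$.
If $X$ is a curve of positive genus, its fundamental class defines a central extension of $\Gamma$ by $\widehat{\Z}(1) = D(\Q/\Z)$.
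Let $\Gamma^+$ be the push forward of this extension along $D(\Q/\Z) \to D(\Q)$.
It is an algebraic form of the central extension used by Atiyah and Bott \cite{AB83}.

\begin{thm}\label{t:curves}
Let $X$ be a curve of genus $g \ge 2$.
Then $G_X$ is isomorphic to the fibre product over $\Gamma$ of the following groups:
\begin{enumerate}
\item one copy of $\Gamma^+$;
\item $\kappa$ copies of $D(V) \rtimes \Gamma$ for each irreducible representation $V$ of $\Gamma$ over $\Q$ with open kernel;
\item $\kappa$ copies of each elementary extension of $\Gamma$.
\end{enumerate}
In particular $G_X$ depends up to isomorphism only on $k$ and $g$.
\end{thm}

There is an equally short formula for simply connected varieties.
Given integers $b \ge \rho \ge 1$, put $\Pi = D((\Q/\Z)^b)$ and
\[
G(b,\rho) = \Bigl(D(\Q^\rho) \times \prod_{(H,w)} H^\kappa\Bigr)\Big/\Pi .
\]
Here $(H,w)$ runs over the isomorphism classes of pairs formed by a simply connected simple group $H$ and a homomorphism $w$ from $\Pi$ to its centre.
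The group $\Pi$ is mapped to each copy of $H$ by $w$, and to $D(\Q^\rho)$ through its first $\rho$ factors.

\begin{thm}\label{t:sc}
Let $X$ be simply connected, with second Betti number $b$ and Picard number $\rho$.
Suppose either that $X$ is a surface, or that $X$ has dimension $3$ or $4$ and $\Br(X) = 0$.
Then $G_X$ is isomorphic to $G(b,\rho)$.
\end{thm}

Thus $\bP^2$, $\bP^3$, $\bP^4$ and all smooth complete intersections of dimension $3$ or $4$ have the same group $G(1,1)$.
By \eqref{e:univ}, the isomorphism classes of vector bundles over any two of them can be matched so as to preserve ranks, direct sums, tensor products, duals and Schur functors.
Such a matching is not canonical, and says nothing about the geometry of moduli spaces.
The bound on the dimension is tied to a well-known problem.
Since $SL_2$ is a quotient of $G(1,1)$, the conclusion of Theorem~\ref{t:sc} for $\bP^n$ would give an indecomposable vector bundle of rank $2$ over $\bP^n$.
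Hartshorne \cite{Har74} conjectured that there is none for $n \ge 7$.

Both theorems come from a description of $G_X$ which holds in every dimension.
A \emph{type} is a pair $(\Delta,w)$, with $\Delta$ a Dynkin diagram on which $\Gamma$ acts, transitively on the connected components, and $w$ a class in $H^2(X,\sZ_\Delta)$, where $\sZ_\Delta$ is the centre of the corresponding simply connected group.
In Section~\ref{s:types} we attach to each type $t$ a cardinal $m_X(t) \le \kappa$, its \emph{multiplicity}.
Take a family $(\Delta_j,w_j)$ in which each $t$ occurs $m_X(t)$ times.
Let $\wt{S}$ be the product of the simply connected groups with diagrams $\Delta_j$, let $Z$ be its centre, and let $\sX$ be the gerbe over $X$ defined by the $w_j$.
The line bundles over the pullbacks of $\sX$ to finite \'etale covers of $X$ define an extension $\pi(\sX)$ of $\Gamma$ by a diagonalisable group (Section~\ref{s:structure}).

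\begin{thm}\label{t:general}
For every $X$ there is an isomorphism
\[
G_X \cong (\wt{S} \rtimes \pi(\sX))/Z .
\]
If $X$ is a curve of genus $\ge 2$ or an arbitrary surface, then $m_X(t) = \kappa$ for every type $t$.
\end{thm}

This combines Theorems~\ref{t:structure}, \ref{t:multcurve} and \ref{t:multsurface}.
For a surface it expresses $G_X$ in terms of the fundamental group, second cohomology with finite coefficients, and line bundles.
It has the following consequence.

\begin{cor}\label{c:top}
Let $X$ and $X'$ be smooth projective surfaces over $\C$, and $f:X(\C) \to X'(\C)$ be a homotopy equivalence.
Suppose that $f$ identifies the rational N\'eron--Severi groups of each pair of corresponding finite \'etale covers.
Then $G_X \cong G_{X'}$.
\end{cor}

In higher dimension our computation of the multiplicities is incomplete.
A type $(A_{r-1},w)$ with trivial action of $\Gamma$ has multiplicity $0$ unless the index of the Brauer class of $w$ divides $r$, so that the period--index problem intervenes as well as Hartshorne's.
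However if $X$ is simply connected of any dimension $\ge 3$ and $\Br(X) = 0$, then all but finitely many types have multiplicity $\kappa$ (Theorem~\ref{t:multhigh}).

The closest earlier work is as follows.
When no types are present, $\pi(\sX)$ is the group $\pi_{\mathrm{\acute{e}tm}}$ of \cite[\S 8]{OS15}, studied by Bresciani \cite{Bre24} as the toric fundamental group.
The analogous quotient for polystable bundles of degree $0$ over a curve was described by Deninger and Werner \cite{DW05}.
The quotients of $G_X$ of finite type are the minimal reductive structure groups of Bogomolov \cite{Bog94}, which for stable bundles are the holonomy groups of Balaji and Koll\'ar \cite{BK08}.
The role of the Brauer group is noted in \cite{BK08}.
Stable principal bundles over surfaces were constructed by Balaji \cite{Bal07}, and ones with full holonomy by Balaji and Parameswaran \cite{BP11}.
To determine $G_X$ we need such an existence theorem for every outer form and every class $w$.
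The main external input for this is de Jong's period--index theorem \cite{dJ04}, through its consequences in \cite{CGP04}.
In dimension $4$ we start from the Horrocks--Mumford bundle \cite{HM73}.

Section~\ref{s:types} defines types and multiplicities, and Section~\ref{s:structure} recovers $G_X$ from them.
The multiplicities are computed for curves in Section~\ref{s:curves}, for surfaces in Section~\ref{s:surfaces}, and in higher dimension in Section~\ref{s:higher}.

\section{Types and multiplicities}\label{s:types}

\emph{From now on $k$ is an algebraically closed field of characteristic $0$ and cardinality $\kappa$, and $X$ is a smooth connected projective $k$-variety with a base point.}

\medskip

We write $\wt{X}$ for the pro-\'etale universal cover of $X$.
By a \emph{cover} of $X$ we mean a quotient $Y = \wt{X}/U$ with $U$ open in $\Gamma$.
The groups $\Pic(\wt{X})$ and $\Br(\wt{X})$ are the colimits of those of the covers.
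The identity component of an affine group $H$ is written $H^\circ$, and its character group $\widehat{H}$.

Put $G = G_X$, and let $P$ be the universal principal $G$-bundle.
By \eqref{e:univ} with $H = GL_r$, the functor $P \times^G -$ is bijective on isomorphism classes of representations and vector bundles.
Hence irreducible representations correspond to indecomposable bundles.
We have $G/G^\circ = \Gamma$.
By \cite[\S 15]{OS15}, the inverse image $G_U$ of $U$ in $G$, with the bundle $P \to Y$, is universal for the cover $Y = \wt{X}/U$.
In particular
\begin{equation}\label{e:char}
\widehat{G^\circ} = \Pic(\wt{X}).
\end{equation}

Let $\Delta$ be a non-empty Dynkin diagram, not necessarily connected.
Write $S_\Delta$ for the pinned adjoint group with diagram $\Delta$, $\wt{S}_\Delta$ for its simply connected cover, and $Z_\Delta$ for the centre of $\wt{S}_\Delta$.
Then $\Aut(S_\Delta) = S_\Delta \rtimes \Aut(\Delta)$.
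Given a continuous action of $\Gamma$ on $\Delta$, twisting by $\wt{X}$ gives quasi-split group schemes $\sS_\Delta$ and $\wt{\sS}_\Delta$ and a finite \'etale group scheme $\sZ_\Delta$ over $X$.
Types $(\Delta,w)$, as defined in the introduction, are taken up to isomorphism.
There are countably many of them, because $\Gamma$ is topologically finitely generated and $H^2(X,\sZ_\Delta)$ is finite.

An adjoint group scheme $\sG$ over $X$ with fibres $S_\Delta$ is the same as a principal $\Aut(S_\Delta)$-bundle.
It is therefore classified by a homomorphism
\[
h:G \to \Aut(S_\Delta),
\]
which induces an action of $\Gamma$ on $\Delta$.
The isomorphisms $\sS_\Delta \to \sG$ that induce the identity on Dynkin diagrams form an $\sS_\Delta$-torsor.
Let $w \in H^2(X,\sZ_\Delta)$ be the class of the gerbe of its liftings to $\wt{\sS}_\Delta$.

\begin{defn}
We call $\sG$ \emph{simple} if $\Gamma$ is transitive on the components of $\Delta$, and then call $(\Delta,w)$ the type of $\sG$.
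We call $\sG$ \emph{full} if it is simple and $h(G)$ contains $S_\Delta$.
The \emph{multiplicity} $m_X(t)$ is the number of isomorphism classes of full group schemes of type $t$.
\end{defn}

Since $k$ is infinite, $m_X(t) \le \kappa$.
Twisting $\sG$ by a torsor under its simply connected cover $\wt{\sG}$ does not change its type.

\begin{lem}\label{l:crit}
If $\sG$ is full, then the vector bundle $\Lie(\sG)$ is indecomposable.
Conversely, for given $\Delta$, only finitely many isomorphism classes of indecomposable vector bundles occur as $\Lie(\sG)$ with $\sG$ not full.
\end{lem}

\begin{proof}
Put $R = h(G)$ and $\fs = \Lie(S_\Delta)$.
Then $\Lie(\sG)$ is indecomposable if and only if $\fs$ is irreducible under $R$.
This gives the first statement.
If $\fs$ is irreducible and $\sG$ is not full, the submodule $\Lie(R)$ of $\fs$ is $0$, so that $R$ is finite.
It is enough to bound its order, because $h$ will then factor through a fixed finite quotient of $\Gamma$.

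By Jordan's theorem $R$ has a normal abelian subgroup $N$ of bounded index.
We may suppose that $N \ne 1$, so that $\fs^N = 0$ by irreducibility.
Let $\fs_1,\dots,\fs_r$ be the eigenspaces of $N$.
Define a subgroup $N'$ of $\bG_m^r$ by imposing $t_it_j = t_l$ whenever $0 \ne [\fs_i,\fs_j] \subset \fs_l$.
It is a commutative group of automorphisms of $\fs$ containing $N$.
Its Lie algebra thus lies in $\fs^N$, so that $N'$ is finite.
Since $r \le \dim \fs$, there are only finitely many possible systems of equations for $N'$.
This bounds the order of $N$.
\end{proof}

\section{The structure theorem}\label{s:structure}

\emph{In this section $X$ has arbitrary dimension.}

\medskip

Let $(\Delta_j,w_j)_{j \in J}$ be a family of types.
Write $S$, $\wt{S}$ and $Z$ for the products of the $S_{\Delta_j}$, $\wt{S}_{\Delta_j}$ and $Z_{\Delta_j}$, with $\Gamma$ acting by pinned automorphisms.
Choose for each $j$ a gerbe banded by $\sZ_{\Delta_j}$ with class $w_j$.
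Let $\sX$ be the fibre product of these gerbes over $X$.
Up to equivalence it depends only on the family.
Write $\sX_Y$ and $\wt{\sX}$ for its pullbacks to a cover $Y$ and to $\wt{X}$.
Vector bundles over these stacks, and morphisms between them, are defined over a finite subproduct and a cover.

The inertia group $Z$ acts on a line bundle over $\wt{\sX}$ by a character, its \emph{weight}.
This gives the usual exact sequence
\begin{equation}\label{e:weight}
0 \to \Pic(\wt{X}) \to \Pic(\wt{\sX}) \to \widehat{Z} \to \Br(\wt{X}),
\end{equation}
whose last arrow sends $\chi$ to the image $\chi(w)$ of $w = (w_j)$.

A \emph{graded bundle} over $\sX$ is a vector bundle together with a decomposition of its pullback to $\wt{\sX}$ as $\bigoplus_{\ell \in \Pic(\wt{\sX})} \sV_\ell$, where $\sV_\ell$ is a direct sum of line bundles of class $\ell$ and $\Gamma$ permutes the $\sV_\ell$.
Morphisms are required to preserve the decompositions.
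Since $H^0(\wt{\sX},\sO) = k$, they are given on each $\sV_\ell$ by constant matrices.
Graded bundles thus form a Tannakian category $\sC(\sX)$, neutralised by a point of $\sX$ above the base point.
Let $\pi(\sX)$ be its Tannaka group.
The objects concentrated in degree $0$ define a homomorphism $\pi(\sX) \to \Gamma$, and the inertia defines a homomorphism $\iota:Z \to \pi(\sX)$.

The group $\pi(\sX)$ can be recognised as follows.
Let $E$ be an extension of $\Gamma$ by a diagonalisable group $C$, and $T$ be a principal $E$-bundle over $\sX$ with $T/C = \wt{\sX}$.
Pushing $T \to \wt{\sX}$ forward along characters gives the \emph{class map}
\[
\tau:\widehat{C} \to \Pic(\wt{\sX}).
\]

\begin{lem}\label{l:recog}
If $\tau$ is bijective, there is an isomorphism $E \cong \pi(\sX)$ over $\Gamma$, under which $\iota$ becomes the homomorphism $Z \to C$ through which the inertia acts on $T$.
\end{lem}

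\begin{proof}
For a representation $W$ of $E$, the weight spaces of $C$ make $T \times^E W$ a graded bundle.
We must show that this tensor functor is an equivalence.
The morphisms over $\wt{\sX}$ between the bundles attached to $W$ and $W'$ which preserve the decompositions form the space $\Hom_C(W,W')$.
Those which descend to $\sX$ form its subspace of $\Gamma$-invariants $\Hom_E(W,W')$.
Thus the functor is fully faithful.

Any graded bundle $\sV$ is a direct summand of $p_*p^*\sV$, for $p:\sX_Y \to \sX$ the projection.
For $Y$ large, $p^*\sV$ is a direct sum of line bundles $L$, compatibly with the grading.
After enlarging $Y = \wt{X}/U$, the character $\tau^{-1}(L)$ extends to a character of the inverse image of $U$ in $E$ whose associated line bundle is $L$.
Then $p_*L$ is attached to the induced representation.
The essential surjectivity follows.
\end{proof}

\begin{thm}\label{t:structure}
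Suppose that each type $t$ occurs $m_X(t)$ times in the family.
Then $G_X$ is isomorphic to $(\wt{S} \rtimes \pi(\sX))/Z$, where $\pi(\sX)$ acts through $\Gamma$ and $Z$ is embedded by $z \mapsto (z,\iota(z))$.
\end{thm}

\begin{proof}
Let $C$ be the centre of $G^\circ$.
Passing to the limit over the quotients of $G$ of finite type shows that $G^\circ/C$ is a product of adjoint simple groups of finite type, permuted by $\Gamma$ with finite orbits.
Conjugation on the product of the factors in one orbit defines a full group scheme, and each isomorphism class of full group schemes arises from exactly one orbit.
We may therefore index the orbits by $J$ so that orbit $j$ has type $(\Delta_j,w_j)$.
A choice of pinnings then identifies $G/C$ with $S \rtimes \Gamma$.

Let $E$ be the inverse image of $\Gamma \subset S \rtimes \Gamma$ in $G$.
It is an extension of $\Gamma$ by $C$.
The canonical homomorphism $\wt{S} \to G^\circ$ restricts to $\zeta:Z \to C$, and multiplication gives an exact sequence
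\begin{equation}\label{e:cover}
1 \to Z \to \wt{S} \rtimes E \to G \to 1,
\end{equation}
with $Z$ embedded by $z \mapsto (z,\zeta(z)^{-1})$.
This extension is the pullback of $\wt{S} \rtimes \Gamma \to S \rtimes \Gamma$.
Hence the gerbe of liftings of $P$ along it is $\sX$.
Push the tautological lifting forward along the projection $\wt{S} \rtimes E \to E$.
We obtain a principal $E$-bundle $T$ over $\sX$ on which the inertia acts by $\zeta^{-1}$.
By Lemma~\ref{l:recog} it remains to prove that its class map $\tau$ is bijective.

By \eqref{e:cover} there is an exact sequence $0 \to \widehat{G^\circ} \to \widehat{C} \to \widehat{Z}$, with last arrow dual to $\zeta^{-1}$.
It is mapped by $\tau$ to \eqref{e:weight}, bijectively on the first term by \eqref{e:char} and identically on $\widehat{Z}$.
It is thus enough to show that every $\chi \in \widehat{Z}$ with $\chi(w) = 0$ in $\Br(\wt{X})$ factors through $\zeta$.

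Choose an irreducible representation $W$ of $\wt{S}$ with central character $\chi$.
It involves only finitely many $\Delta_j$.
If $U$ acts trivially on these, then $W$ defines a homomorphism $G_U \to PGL(W)$ which is trivial on $C$.
The corresponding projective bundle over $Y = \wt{X}/U$ has Brauer class $\chi(w)$, which is $0$ for $U$ small.
It then lifts to $GL(W)$.
By the universal property of $G_U$, the homomorphism also lifts to $GL(W)$.
The lifting induces the given representation of $\wt{S}$, because $\wt{S}$ has no non-trivial characters.
It sends $C$ to scalars, and this gives the required factorisation of $\chi$.
\end{proof}

\begin{cor}\label{c:sc}
Let $X$ be simply connected with Picard number $\rho$.
Suppose that $H^2(X,\Q/\Z(1)) \cong (\Q/\Z)^b$ and that every type has multiplicity $\kappa$.
Then $G_X \cong G(b,\rho)$.
\end{cor}

\begin{proof}
Put $B = H^2(X,\Q/\Z(1))$.
As $\Gamma = 1$, we have $\Pic(X) \cong \Z^\rho$ and $H^2(X,Z_\Delta) = \Hom(D(B),Z_\Delta)$.
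Let $c:\Pic(X)_\Q \to B$ be the Kummer map.
It has kernel $\Pic(X)$ and cokernel $\Br(X)$.
Its image is divisible, and so may be taken to be the sum of the first $\rho$ summands of $B$.

If a line bundle over $\sX$ of weight $\chi$ is an $n$th root of $L \in \Pic(X)$, it defines a morphism from $\sX$ to the gerbe of $n$th roots of $L$, so that $\chi(w) = c(L/n)$.
This gives a homomorphism
\[
\Pic(\sX) \to \{(\chi,\lambda) \in \widehat{Z} \times \Pic(X)_\Q : \chi(w) = c(\lambda)\}.
\]
It is bijective, because both sides are extensions of $\Ker(\widehat{Z} \to \Br(X))$ by $\Pic(X)$.
Hence $\pi(\sX) = D(\Pic(\sX))$ is the cokernel of $D(B) \to Z \times D(\Q^\rho)$.
Now substitute this in Theorem~\ref{t:structure}.
\end{proof}

\section{Curves}\label{s:curves}

\emph{In this section $X$ is a curve of genus $g \ge 2$.}

\medskip

We first show that a general deformation of a simple group scheme is full.

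\begin{prop}\label{p:generic}
Let $\sG$ be a simple group scheme over $X$.
Then among the twists of $\sG$ by $\wt{\sG}$-torsors there are $\kappa$ pairwise non-isomorphic full group schemes.
\end{prop}

\begin{proof}
The stack of $\wt{\sG}$-torsors over $X$ is algebraic and smooth \cite[Proposition~1]{Hei10}.
Choose a smooth morphism to it from a variety $B$.
We obtain a family of twists $\sG_b$, with Lie algebras $\fg_b$, whose Kodaira--Spencer maps $T_bB \to H^1(X,\fg_b)$ are surjective.
Shrink $B$ so that $\dim \End(\fg_b)$ is constant.
Then every endomorphism of the vector bundle $\fg_b$ extends to a neighbourhood of $b$, and so has cup product $0$ with $H^1(X,\fg_b)$.

We show that each $\fg_b$ is indecomposable.
Let $R \subset \Aut(\fs)$ be the image of the homomorphism classifying $\sG_b$, and $e$ be an endomorphism of the $R$-module $\fs$.
The $R$-homomorphism $a \mapsto [\ad a,e]$ from $\fs$ to $\End(\fs)$ induces $0$ on $H^1$ of the associated bundles.
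If $\fs_e$ is its kernel, then $\fs/\fs_e$ is a direct summand of both its source and its target.
The bundle associated to $\fs/\fs_e$ therefore has $H^1 = 0$.
As $g \ge 2$, Riemann--Roch shows that
\begin{equation}\label{e:rr}
\text{$\fs_e = \fs$ if the character $\det(\fs/\fs_e)$ of $R$ has finite order.}
\end{equation}

Since $R$ is reductive, the Killing form of $\fs$ is non-degenerate on $\fr = \Lie(R)$.
Take for $e$ the orthogonal projection onto $\fr$.
Then $\fs_e$ is the Lie algebra of the normaliser of $R^\circ$, which is a reductive group containing $R$.
The adjoint representation of a reductive group has determinant of finite order.
Thus $\fr$ is an ideal of $\fs$ by \eqref{e:rr}, and since $\sG_b$ is simple, $\fr$ is $\fs$ or $0$.
In the first case $\sG_b$ is full.
In the second case \eqref{e:rr} applies to every $e$, so that every $e$ commutes with both $\fs$ and $R$ and is a scalar.
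In both cases $\fg_b$ is indecomposable.

The space $H^1(X,\fg_b)$ is non-zero, and $\ad$ embeds $\fg_b$ as a direct summand of $\fg_b \otimes \fg_b^\vee$.
There is thus a smooth curve in $B$ along which the family of vector bundles $\fg_b$ has nowhere vanishing Kodaira--Spencer map.
No vector bundle $\sV$ occurs infinitely often on this curve.
Otherwise $\sV \cong \fg_b$ at a point near which $\dim\Hom(\sV,\fg_b)$ is constant, and this isomorphism would extend to a neighbourhood.
Hence the $\fg_b$ lie in $\kappa$ isomorphism classes, and Lemma~\ref{l:crit} applies.
\end{proof}

\begin{thm}\label{t:multcurve}
Every type has multiplicity $\kappa$.
\end{thm}

\begin{proof}
Let $\wt{\sT}$ and $\sT$ be the maximal tori of $\wt{\sS}_\Delta$ and $\sS_\Delta$ given by the pinning.
Then $\wt{\sT}$ is the Weil restriction of $\bG_m$ from a curve finite \'etale over $X$, so that $H^2(X,\wt{\sT}) = 0$ by Tsen's theorem.
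Thus $H^1(X,\sT) \to H^2(X,\sZ_\Delta)$ is surjective, and there is a simple group scheme of each type.
Now apply Proposition~\ref{p:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curves}]
The cohomology of $X$ with finite coefficients is that of $\Gamma$.
In particular $\Lambda = \Pic(\wt{X})$ is a $\Q$-vector space.
If $L$ is a line bundle over $X$ of degree $1$, then $\Lambda = \Q L \oplus \Lambda^0$, where $\Lambda^0$ is the colimit of the $\Pic^0(Y)$.
Write $\Lambda^0$ as a direct sum of irreducible representations $V_i$ of $\Gamma$.

Each irreducible $V$ occurs $\kappa$ times.
Indeed let $Y$ be a Galois cover through whose group $\overline{\Gamma}$ the action on $V$ factors.
By the Lefschetz formula, $H^1(Y,\Q_l)$ contains $2g-2$ copies of the regular representation of $\overline{\Gamma}$.
The $V$-isotypic part of the Jacobian of $Y$ is thus a non-zero abelian variety.
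Its group of $k$-points has rank $\kappa$: this is clear for $k$ uncountable, and is \cite[Theorem~10.1]{FJ74} for $k$ countable.

Next we realise each summand of $\Lambda$ by a class map.
The fundamental group of the $\bG_m$-bundle $L^\times$ is the central extension of $\Gamma$ by $D(\Q/\Z)$ defined by the fundamental class.
On the universal cover of $L^\times$ its action commutes with the action of $D(\Q)$ lifting that of $\bG_m$.
Together they make this cover a principal $\Gamma^+$-bundle over $X$, whose class map is an isomorphism $\Q \to \Q L$.

Given $i$, represent an element $v \ne 0$ of $V_i$ in $\Pic^0(Y)$, with $Y$ Galois with group $\overline{\Gamma}$.
A compatible system of roots of this line bundle is a principal $D(\Q)$-bundle over $Y$.
Weil restriction gives a principal $(D(\Q[\overline{\Gamma}]) \rtimes \Gamma)$-bundle over $X$ whose class map $\Q[\overline{\Gamma}] \to V_i$ sends $1$ to $v$.
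Pushing forward by means of an equivariant section of this map gives a principal $(D(V_i) \rtimes \Gamma)$-bundle with class map the inclusion of $V_i$.

Now let $(\Delta_j,w_j)$ contain each type $\kappa$ times.
The gerbe with class $w_j$ is the gerbe of liftings of $\wt{X}$ to an extension $\Gamma_j$ of $\Gamma$ by $Z_{\Delta_j}$, and so carries a tautological principal $\Gamma_j$-bundle.
Let $E$ be the fibre product over $\Gamma$ of $\Gamma^+$, the $D(V_i) \rtimes \Gamma$ and the $\Gamma_j$.
The fibre product of the above bundles is a principal $E$-bundle over $\sX$, and by \eqref{e:weight} its class map $\Lambda \oplus \widehat{Z} \to \Pic(\wt{\sX})$ is bijective.
By Lemma~\ref{l:recog} and Theorems~\ref{t:structure} and \ref{t:multcurve}, $G_X$ is the fibre product over $\Gamma$ of $\Gamma^+$, the $D(V_i) \rtimes \Gamma$, and the groups
\[
(\wt{S}_{\Delta_j} \rtimes \Gamma_j)/Z_{\Delta_j}.
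\]
These last are elementary extensions.
Every elementary extension has this form, with $\Gamma_j$ the stabiliser of a pinning, and hence occurs $\kappa$ times.

Finally, two curves of genus $g$ are defined over a common algebraically closed subfield of $k$ which embeds in $\C$.
An orientation-preserving homeomorphism of the resulting Riemann surfaces identifies their groups $\Gamma$ and $\Gamma^+$.
\end{proof}

\section{Surfaces}\label{s:surfaces}

\emph{In this section $X$ is a surface.}

\medskip

We show that every type is realised by a group scheme, and then that this group scheme can be twisted at will along a curve.
Three known results are used.
\begin{itemize}
\item[(A)] Over the function field of a curve over $k$, every semisimple group is quasi-split and every torsor under it is trivial \cite{Ste65}.
\item[(B)] Let $K$ be the function field of a surface over $k$, and $H$ be a simply connected semisimple $K$-group with centre $\mu$ and no factor of type $E_8$.
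Then $H^1(K,H) = 1$, and $H^1(K,H/\mu) \to H^2(K,\mu)$ is surjective (\cite[Theorems~1.2 and 2.1]{CGP04} with \cite{dJ04}).
\item[(C)] A torsor under a reductive group scheme over $X$, given outside a finite set of closed points, extends to $X$ \cite[6.13]{CS79}.
\end{itemize}
The following lemma carries the surjectivity in (B) from $K$ to $X$.
Statements of this kind go back to Douai; see \cite[\S 5]{GA12}.

\begin{lem}\label{l:exist}
There is a simple group scheme over $X$ of each type $(\Delta,w)$.
\end{lem}

\begin{proof}
We may suppose that $Z_\Delta \ne 1$, which excludes $E_8$.
Let $\sX$ be a gerbe with class $w$.
For $V$ over $X$, let $\sY(V)$ be the groupoid of $\sS_\Delta$-torsors over $V$ equipped with an equivalence of $\sZ_\Delta$-gerbes from their gerbe of liftings to $\sX|V$.
Then $\sY$ is a stack, locally of finite presentation.
A section of $\sX$ over $V$ identifies $\sY(V)$ with the groupoid of $\wt{\sS}_\Delta$-torsors over $V$.

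By (B), $\sY$ has an object $y$ over a dense open subscheme $V$ of $X$.
Let $v$ be a point of codimension $1$ outside $V$.
Write $O_v$ for the henselisation of $X$ at $v$ and $K_v$ for its field of fractions.
Since $k(v)$ has cohomological dimension $1$, we have $H^2(O_v,\sZ_\Delta) = 0$.
Thus $\sX$ has a section over $O_v$, and $\sY$ has an object $y'$ over $O_v$.
The field $K_v$ is a union of function fields of surfaces, so that by (B) all $\wt{\sS}_\Delta$-torsors over it are trivial.
Hence $y \cong y'$ over $K_v$.
Spread $y'$ and this isomorphism out to a Nisnevich neighbourhood of $v$, and glue.
This extends $y$ to an open subscheme containing $V$ and $v$.

After finitely many steps $V$ has finite complement.
By (C) the torsor underlying $y$ then extends to $X$.
Its class is $w$, because $H^2(X,\sZ_\Delta) \to H^2(V,\sZ_\Delta)$ is injective by purity.
\end{proof}

The next proof uses the familiar device of lifting loops by writing them as products of unipotent elements, as in \cite{DS95}.

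\begin{lem}\label{l:extend}
Let $\sH$ be a simply connected semisimple group scheme over $X$, and $C \subset X$ be a smooth connected curve.
Then every $\sH$-torsor $Q$ over $C$ is the restriction of an $\sH$-torsor over $X$.
\end{lem}

\begin{proof}
By (A), $Q$ is trivial outside a finite set.
Choose a smooth connected ample curve $C' \ne C$ containing this set, and put $\Sigma = C \cap C'$.
For $p \in \Sigma$ write $O_p$ for the completed local ring of $C$ at $p$ and $K_p$ for its field of fractions.
Over $O_p$ the group $\sH$ is split and $Q$ is trivial.
Thus $Q$ is obtained by gluing trivial torsors by an element $\gamma$ of $\prod_p \sH(K_p)$.

Choose an affine open $V$ of $X$ containing $\Sigma$ on which $C'$ has an equation $f$.
Let $A$ be the $f$-adic completion of its coordinate ring.
By (A) and properness of the scheme of Borel subgroups, $\sH$ has a Borel subgroup over $C'$.
Over the ring $A/fA$ this contains a maximal torus, and by smoothness the pair lifts to $A$.
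Hence $\sH_A$ has opposite Borel subgroups.
Their unipotent radicals $U^+$ and $U^-$ are isomorphic as schemes to vector bundles \cite[XXII~5.8, XXVI~\S 2]{SGA3}.

The homomorphism $A \to \prod_p O_p$ is surjective.
So therefore are the maps $U^{\pm}(A[1/f]) \to \prod_p U^{\pm}(K_p)$.
Since $\sH_{K_p}$ is split and simply connected, $\sH(K_p)$ is generated by $U^+(K_p)$ and $U^-(K_p)$.
It follows that $\gamma$ lifts to $\sH(A[1/f])$.
Use this lifting to glue the trivial torsors over $X \setminus C'$ and over $A$ \cite{BL95}.
The result is a torsor over $V \cup (X \setminus C')$ with restriction $Q$ to $C$.
By (C) it extends to $X$.
\end{proof}

\begin{thm}\label{t:multsurface}
Every type has multiplicity $\kappa$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:exist} there is a simple group scheme $\sG$ of the given type.
Let $C$ be a smooth ample curve in $X$ of genus $\ge 2$.
Since $\pi_1(C) \to \Gamma$ is surjective, $\sG|C$ is simple.
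Proposition~\ref{p:generic} gives $\kappa$ torsors under $\wt{\sG}|C$ whose twists are full and pairwise non-isomorphic.
Extend them to $X$ by Lemma~\ref{l:extend}.
The resulting twists of $\sG$ have the given type and are pairwise non-isomorphic.
They are full, because a reduction of structure group over $X$ restricts to one over $C$.
\end{proof}

The cohomology of a simply connected surface is torsion-free, so that Theorem~\ref{t:sc} for surfaces now follows from Corollary~\ref{c:sc}.

\begin{proof}[Proof of Corollary~\ref{c:top}]
We may suppose that $f$ is smooth and preserves base points.
It identifies the fundamental groups and the types.
By Theorem~\ref{t:multsurface}, the gerbe $\sX$ is then topologically the pullback of $\sX'$.
By Theorem~\ref{t:structure} it is enough to give a tensor equivalence $\sC(\sX') \to \sC(\sX)$ compatible with $\Gamma$, the fibre functors and the inertia.

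Fix K\"ahler metrics on $X$ and $X'$, and pull them back to the covers.
A line bundle over $\sX_Y$ has a hermitian metric with harmonic curvature, unique up to a constant, and hence a canonical connection.
Using GAGA, this identifies $\sC(\sX)$ with the following category.
Its objects are the $C^\infty$ bundles with connection over $\sX$ which become over some $\sX_Y$ a direct sum of unitary line bundles with harmonic curvature and real Chern class in $NS(Y)_\Q$.
Its morphisms are the horizontal maps.

Given such an object over $\sX'$, pull it back along $f$.
On each line bundle summand, add to the connection the unique coexact $1$-form which makes the curvature harmonic.
This is compatible with covers and tensor products, and so defines a tensor functor with the required compatibilities.
The classes of line bundles as above with given weight and real Chern class form a torsor under $H^1(Y,U(1))$ if any exist.
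They exist exactly when the Chern class lies in $NS(Y)_\Q$ and is that of a topological line bundle of the given weight.
Thus the functor is bijective on classes of line bundles over each cover, and hence is an equivalence.
\end{proof}

\section{Higher dimension}\label{s:higher}

\emph{In this section $X$ has dimension $n \ge 3$.}

\medskip

Call a type $(\Delta,w)$ \emph{split} if $\Gamma$ acts trivially on $\Delta$ and $w$ is the class of a principal bundle under a maximal torus of $S_\Delta$.
If $X$ is simply connected and $\Br(X) = 0$, then every type is split.

\begin{thm}\label{t:multhigh}
A split type $(\Delta,w)$ has multiplicity $\kappa$ if either $n \le 4$, or $\Delta$ is classical of rank at least $n+2$.
\end{thm}

When $\Br(X) = 0$ we have $H^2(X,\Q/\Z(1)) = \Pic(X) \otimes \Q/\Z$.
Thus Theorem~\ref{t:multhigh} and Corollary~\ref{c:sc} will complete the proof of Theorem~\ref{t:sc}.
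The required bundles are built from one vector bundle over $\bP^n$, which is pulled back along a morphism of large degree to create many independent extension classes.

For a vector bundle $F$ of rank $s$ and a representation $W$ of $GL_s$, write $W(F)$ for the associated bundle.
The \emph{degree} of an irreducible $W$ is the weight with which the centre acts.

\begin{defn}
A \emph{seed} is a vector bundle $F$ over $\bP^n$ of rank $s \ge 2$ such that
\begin{itemize}
\item[(a)] $F$ is $2$-regular in the sense of Castelnuovo--Mumford, and $H^1(\bP^n,F) \ne 0$;
\item[(b)] $c_1(F)$ is prime to $s$;
\item[(c)] $W(F)$ is slope stable for every irreducible $W$.
\end{itemize}
\end{defn}

\begin{lem}\label{l:seeds}
There is a seed of rank $n$.
If $n \le 4$ there is a seed of rank $2$.
\end{lem}

\begin{proof}
The cotangent bundle satisfies (a) and (b).
It satisfies (c) because irreducible homogeneous bundles are stable \cite{Ume78}.

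A stable bundle of rank $2$ satisfies (c).
Indeed its symmetric powers are polystable \cite[3.2.11]{HL}, and they are indecomposable because $\bP^n$ is simply connected \cite[\S 12]{OS15}.
For $n = 4$ take the Horrocks--Mumford bundle with $c_1 = 5$.
It is stable, and by its cohomology table \cite[p.~74]{HM73} it is $2$-regular with $h^1 = 2$.

For $n = 3$, let $I$ be the ideal of two disjoint smooth conics.
Serre's construction \cite{Har78} gives a vector bundle $F$ with $c_1 = 1$ and an exact sequence
\[
0 \to \sO(-1) \to F \to I(2) \to 0.
\]
It is stable because $H^0(I(1)) = 0$.
Restriction of quadrics to the two conics is a map between spaces of dimension $10$ which kills the union of their planes.
Hence $H^1(F) = H^1(I(2)) \ne 0$.
The tensor product of the Koszul resolutions of the ideals of the two conics shows that $I$ is $4$-regular, so that $F$ is $2$-regular.
\end{proof}

Let $F$ be a seed and $\psi:X \to \bP^n$ be a finite morphism, and put $A = \psi^*\sO(1)$.
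Let $\theta$ be the endomorphism of $\bP^n$ that raises the coordinates $x_0,\dots,x_n$ to the $d$th power, and put
\[
\varphi = \theta \circ \psi, \qquad \sF = \varphi^*(F(n)).
\]

\begin{lem}\label{l:cohom}
Let $\sN$ be a finite set of line bundles over $X$, and $N_1,\dots,N_q$ be line bundles over $X$.
For $d$ large the following hold.
\begin{enumerate}
\item\label{i:h0}
$H^0(X,W(\sF) \otimes N) = 0$ for $N \in \sN$ and $W$ non-trivial irreducible of degree $\le 0$.
The bound on $d$ is here independent of the seed.
\item\label{i:h2}
$H^2(X,\sF^{\otimes i} \otimes N) = 0$ for $N \in \sN$ and $i \ge 2$.
\item\label{i:h1}
There are classes $e_a \in H^1(X,\sF \otimes N_a)$ such that for each $N \in \sN$ the map
\[
\bigoplus_{a=1}^q H^0(X,N \otimes N_a^{-1}) \to H^1(X,\sF \otimes N), \qquad (t_a) \mapsto \sum_a t_ae_a,
\]
is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $b \ge 0$, $r$, and an embedding of sheaves $\psi_*N \to \sO(b)^r$ for each $N \in \sN$.
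For every $l$ we have
\begin{equation}\label{e:push}
\theta_*\sO(l) = \bigoplus_\mu x^\mu \, \sO((l - |\mu|)/d),
\end{equation}
where $x^\mu$ runs over the monomials with all exponents $< d$ and degree $|\mu| \equiv l$ modulo $d$.

\ref{i:h0}
Since $F(2)$ is globally generated, $F(n)$ has positive slope.
Thus $W(F(n))$ is stable of slope $\le 0$, and of rank $> 1$ if its slope is $0$.
It therefore has no sections.
The group in question embeds in $H^0(W(F(n)) \otimes \theta_*\sO(b))^r$.
This is $0$ for $d > b$, by \eqref{e:push}.

\ref{i:h2}
The bundle $F(n)^{\otimes i}$ is $i(2-n)$-regular, and hence $(4-2n)$-regular.
It thus has a resolution whose $p$th term is a sum of copies of $\sO(2n-4-p)$ \cite[1.8.8, 1.8.9]{Laz04}.
It is enough to know that
\[
H^{2+p}(X,A^{d(2n-4-p)} \otimes N) = 0 \qquad (0 \le p \le n-2).
\]
As $2n-4-p \ge 1$, this holds for $d$ large by Serre vanishing.

\ref{i:h1}
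Fix $\varepsilon \ne 0$ in $H^1(\bP^n,F)$, an integer $c \ge 0$, and non-zero sections $\sigma_a$ of $N_a \otimes A^c$.
For $d$ large there are monomials $x^{\mu_a}$ of degree $nd - c$, with all exponents $< d-b-c$, in which the exponents of $x_0$ differ pairwise by more than $b+c$.
Indeed we may take all exponents within a bounded distance of $nd/(n+1)$.
Put $e_a = x^{\mu_a}\sigma_a\,\varphi^*\varepsilon$.

The embedding of $\psi_*N$ sends $t_a\sigma_a$ to an $r$-tuple $p_a$ of forms of degree $b+c$, which is non-zero if $t_a$ is.
It sends $\sum t_ae_a$ to the element
\[
\Bigl(\sum_a x^{\mu_a}p_a\Bigr)\theta^*\varepsilon \quad \text{of} \quad H^1(\bP^n,F \otimes \theta_*\sO(nd+b))^r .
\]
The monomials in $x^{\mu_a}p_a$ have all exponents $< d$, and those for different $a$ are distinct.
Each of them spans a summand $\sO$ of \eqref{e:push}, and the corresponding component of the element is its coefficient times $\varepsilon$.
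Thus the element is $0$ only if every $t_a$ is $0$.
\end{proof}

\begin{prop}\label{p:parabolic}
Suppose that there is a seed $F$ of rank $s$.
Let $(\Delta,w)$ be a split type.
Suppose that $\Delta$ contains a chain $\beta_1,\dots,\beta_{s-1}$ of type $A_{s-1}$ which is joined to the rest of $\Delta$ only by an edge from $\beta_{s-1}$ to a node $\alpha$, and that $\langle \alpha,\beta_{s-1}^\vee \rangle = -1$.
Then $m_X(\Delta,w) = \kappa$.
\end{prop}

\begin{proof}
Write $\fs$ for the Lie algebra of $S_\Delta$, and $\Delta'$ for the set of nodes other than $\alpha$ and the $\beta_i$.
Let $L$ be the standard Levi subgroup of $S_\Delta$ with simple roots the $\beta_i$.
It acts on the sum $V$ of the root spaces for
\[
\alpha, \quad \alpha+\beta_{s-1}, \quad \dots, \quad \alpha+\beta_{s-1}+\dots+\beta_1,
\]
and each $\gamma \in \Delta'$ is a character of $L$.
These roots form a basis of the root lattice.
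They therefore identify $L$ with $GL(V) \times \bG_m^{\Delta'}$.

Let $\fs = \bigoplus \fs_i$ be the grading by the coefficient of $\alpha$, which is also the grading by the degree for $GL(V)$.
Let $U$ be the unipotent subgroup with Lie algebra $\bigoplus_{i>0}\fs_i$.
This Lie algebra is generated by $\fs_1$.
Further $\fs_1$ is irreducible under $\fs_0$, in which $\mathfrak{sl}(V)$ is an ideal.
Hence as a representation of $GL(V)$, the space $\fs_1$ is a sum of copies of $V$, and $\fs_i$ for $i > 0$ is a sum of direct summands of $V^{\otimes i}$.
The proof now proceeds in three steps.

(1) \emph{A principal $L$-bundle with class $w$.}
Such a bundle consists of a vector bundle of rank $s$ and line bundles $M_\gamma$ for $\gamma \in \Delta'$.
The derived group $SL(V)$ of $L$ lifts to $\wt{S}_\Delta$.
The class in $H^2(X,Z_\Delta)$ thus depends only on the determinant and the $M_\gamma$ modulo $z\Pic(X)$, where $z$ is the order of $Z_\Delta$.
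As the type is split, there is a principal $L$-bundle with class $w$.
Keep its $M_\gamma$, and let $\delta$ be its determinant.

Choose integers $u$ and $v$ with $u\,c_1(F(n)) + vs = 1$.
Choose a very ample $A$ congruent to $u\delta$ modulo $z\Pic(X)$, and let $\psi$ be a finite morphism with $\psi^*\sO(1) = A$.
Put $M = v\delta$.
For $d \equiv 1$ modulo $z$, the principal $L$-bundle
\[
P_L = (\sF \otimes M,(M_\gamma))
\]
then has class $w$.
The vector bundle it associates to an irreducible representation of $L$ has the form $W(\sF) \otimes N$, with $W$ and $N$ independent of $d$.
Let $\sN$ be the set of the $N$ which arise from $\fs$ and $\End(\fs)$.

(2) \emph{A family of principal $S_\Delta$-bundles.}
Decompose $\fs_1$ under $L$ as the sum of the images of embeddings $E_1,\dots,E_q$ of $V$.
Its associated bundle is then $\bigoplus_{a=1}^q \sF \otimes N_a$.
Put $N_{q+1} = N_1$, and take $d$ and $e_1,\dots,e_{q+1}$ as in Lemma~\ref{l:cohom}.
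For $\lambda \in k$ the class
\[
e^\lambda = (e_1 + \lambda e_{q+1},e_2,\dots,e_q)
\]
defines a lifting of $P_L$ to $\fs_1 \rtimes L$.
The obstructions to lifting it along the lower central series of $U$ lie in $H^2$ of the bundles associated to the $\fs_i$ for $i \ge 2$.
They vanish by Lemma~\ref{l:cohom}\ref{i:h2}.
Choose a lifting to $U \rtimes L$ and push it forward to $S_\Delta$.
The result has class $w$, because $U$ lifts to $\wt{S}_\Delta$.
Its adjoint bundle $\fg^\lambda$ is filtered, with graded pieces associated by $P_L$ to the $\fs_i$, and with the extension classes of consecutive pieces given by $\ad e^\lambda$.

(3) \emph{Homomorphisms.}
Let $f:\fg^\lambda \to \fg^{\lambda'}$ be a homomorphism of vector bundles.
By Lemma~\ref{l:cohom}\ref{i:h0}, the bundles associated to the parts of $\End(\fs)$ of negative degree have no sections.
Hence $f$ preserves the filtrations.
For the same reason the induced map $f_0$ of graded bundles is a section of the subbundle associated to $\End_{GL(V)}(\fs)$.
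Compatibility of $f$ with the extension classes gives
\begin{equation}\label{e:compat}
(\ad e^{\lambda'})f_0 - f_0(\ad e^\lambda) = 0 .
\end{equation}

The bundle associated to the $V$-isotypic part of $\End(\fs)$ is $\sF \otimes \sM$, with $\sM$ a direct sum of members of $\sN$.
Since $f_0$ commutes with $GL(V)$, the maps on $V$ given by
\begin{align*}
t_a&:y \mapsto [\ad E_a(y),f_0] \qquad (1 \le a \le q), \\
t_{q+1}&:y \mapsto \lambda'(\ad E_1(y))f_0 - \lambda f_0(\ad E_1(y))
\end{align*}
are sections of $\sM \otimes N_a^{-1}$ and $\sM \otimes N_{q+1}^{-1}$.
Now \eqref{e:compat} reads $\sum t_ae_a = 0$.
By Lemma~\ref{l:cohom}\ref{i:h1}, all the $t_a$ vanish.

At each point of $X$, therefore, $f_0$ is a vector of degree $0$ in $\End(\fs)$ fixed by $U$.
In a non-trivial irreducible representation of the simple group $S_\Delta$, the vectors fixed by $U$ are those of top degree, and this degree is positive.
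Hence $f_0$ is fixed by $S_\Delta$, and so is a scalar, which is constant because $X$ is projective.
If $f_0 \ne 0$, the vanishing of $t_{q+1}$ gives $\lambda = \lambda'$.

Thus every endomorphism of $\fg^\lambda$ is the sum of a scalar and a nilpotent endomorphism, and the $\fg^\lambda$ are indecomposable and pairwise non-isomorphic.
The result follows from Lemma~\ref{l:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multhigh}]
If $\Delta$ is classical of rank $\ge n+2$, apply Proposition~\ref{p:parabolic} with $s = n$ to its first $n$ nodes in the standard numbering.
Suppose that $n \le 4$, and let $F$ be a seed of rank $2$.
Every connected Dynkin diagram of rank $\ge 2$ has an end node $\beta_1$ which is a long root, and its neighbour $\alpha$ satisfies $\langle \alpha,\beta_1^\vee \rangle = -1$.
Proposition~\ref{p:parabolic} thus applies with $s = 2$ unless $\Delta = A_1$.

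For $\Delta = A_1$, take $A$ very ample with class $w$ modulo $2$, and $d$ odd and large.
For $g$ in $PGL_{n+1}(k)$, the projective bundle of $\varphi^*g^*F$ has class $w$.
Its adjoint bundle is $\varphi^*g^*F_0$, where $F_0$ is the bundle of trace-free endomorphisms of $F$.
By Lemma~\ref{l:cohom}\ref{i:h0} for the seed $g^*F$, this adjoint bundle has only scalar endomorphisms.

A uniform bundle of rank $2$ over $\bP^n$ splits for $n \ge 3$ \cite{VdV72}.
The jumping lines of $F_0$ thus form a non-empty proper closed subset of the Grassmannian, which has $\kappa$ translates.
Hence the indecomposable bundles $g^*F_0$ lie in $\kappa$ isomorphism classes.
Only finitely many of them can have a given pullback to $X$, because each is a direct summand of the direct image of its pullback.
Lemma~\ref{l:crit} now completes the proof.
\end{proof}

\begin{thebibliography}{CGP04}

\bibitem[AB83]{AB83}
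M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[Ati57]{Ati57}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bal07]{Bal07}
V.~Balaji, \emph{Principal bundles on projective varieties and the Donaldson--Uhlenbeck compactification}, J. Differential Geom. \textbf{76} (2007), 351--398.

\bibitem[BK08]{BK08}
V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211.

\bibitem[BL95]{BL95}
A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 335--340.

\bibitem[Bog94]{Bog94}
F.~A. Bogomolov, \emph{Stable vector bundles on projective surfaces}, Mat. Sb. \textbf{185} (1994), no.~4, 3--26.

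\bibitem[BP08]{BP11}
V.~Balaji and A.~J. Parameswaran, \emph{An analogue of the Narasimhan--Seshadri theorem and some applications}, arXiv:0809.3765.

\bibitem[Bre24]{Bre24}
G.~Bresciani, \emph{The section conjecture for the toric fundamental group over $p$-adic fields}, arXiv:2409.07923.

\bibitem[CGP04]{CGP04}
J.-L. Colliot-Th\'el\`ene, P.~Gille and R.~Parimala, \emph{Arithmetic of linear algebraic groups over $2$-dimensional geometric fields}, Duke Math. J. \textbf{121} (2004), 285--341.

\bibitem[CS79]{CS79}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[dJ04]{dJ04}
A.~J. de~Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004), 71--94.

\bibitem[DS95]{DS95}
V.~G. Drinfeld and C.~Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

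\bibitem[DW05]{DW05}
C.~Deninger and A.~Werner, \emph{On Tannaka duality for vector bundles on $p$-adic curves}, arXiv:math/0506263.

\bibitem[FJ74]{FJ74}
G.~Frey and M.~Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) \textbf{28} (1974), 112--128.

\bibitem[GA12]{GA12}
C.~D. Gonz\'alez-Avil\'es, \emph{Quasi-abelian crossed modules and nonabelian cohomology}, J. Algebra \textbf{369} (2012), 235--255.

\bibitem[Gro57]{Gro57}
A.~Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem[Har74]{Har74}
R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[Har78]{Har78}
R.~Hartshorne, \emph{Stable vector bundles of rank $2$ on $\bP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

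\bibitem[Hei10]{Hei10}
J.~Heinloth, \emph{Uniformization of $\sG$-bundles}, Math. Ann. \textbf{347} (2010), 499--528.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[HM73]{HM73}
G.~Horrocks and D.~Mumford, \emph{A rank $2$ vector bundle on $\bP^4$ with $15{,}000$ symmetries}, Topology \textbf{12} (1973), 63--81.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[O'S15]{OS15}
P.~O'Sullivan, \emph{Principal bundles under reductive groups}, arXiv:1506.07828.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. \textbf{153}, Springer, 1970.

\bibitem[Ste65]{Ste65}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

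\bibitem[Ume78]{Ume78}
H.~Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. \textbf{69} (1978), 131--138.

\bibitem[VdV72]{VdV72}
A.~Van~de~Ven, \emph{On uniform vector bundles}, Math. Ann. \textbf{195} (1972), 245--248.

\end{thebibliography}

\end{document}
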